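# Integers divisible by a shifted prime in an interval: the two phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H^*(x,y,z)$ count the integers $n\le x$ divisible by $p-1$ for some prime $p\in(y,z]$. We prove the conjecture of Abi Abdallah, Kovaleva, Schlitt and Tardy on its order of magnitude in the one range they left open. We prove it more generally for integers with at least $r$ such divisors, uniformly in $r$. We also obtain an asymptotic formula throughout their first phase transition, where only the order of magnitude was known. All results are unconditional.

## 1. Introduction

Let $R(n)$ be the number of primes $p\in(y,z]$ with $p-1\mid n$. For an integer $r\ge1$ put
$$H_r=\#\{n\le x:R(n)\ge r\},\qquad H^*=H^*(x,y,z)=H_1 .$$
Assume $3\le y<z\le\min(x,y^2)$, and define
$$Y=\min(y,x/y),\quad L=\log Y,\quad \lambda=\log L,\quad \eta=\log\frac zy,\quad u=\frac{\eta}{\log y},\quad h=\log\frac L\eta,$$
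$$\gamma=\frac{\log(r/u)}{\lambda},\qquad \rho=\frac{1+\gamma}{\log2},\qquad \beta=\gamma+\frac1{\sqrt{1+h}}.$$
We always take $Y$ large, and $r=1$ in statements about $H^*$. Write
$$Q(\rho)=\rho\log\rho-\rho+1,\qquad \gamma_0=\log4-1,\qquad \xi=(\gamma-\gamma_0)\sqrt\lambda .$$

### Previous results

Following Erdős and Wagstaff [EW] and McNew, Pollack and Pomerance [MPP], Ford [F17] found the order of $H^*(x,y,x)$. The best results for general $z$ are due to Abi Abdallah, Kovaleva, Schlitt and Tardy [AKST]:

* If $\xi\to+\infty$, then $H^*\sim x\sum_{y<p\le z}1/(p-1)$. They leave open whether an asymptotic formula exists for $\xi\le1$.
* They determine the order of $H^*$ when $\gamma$ is bounded away from $0$.
* For $0\le\gamma\le0.01$ they prove
$$\exp\big(-C_\varepsilon\min(\gamma^{-2},1+h)^{1/2+\varepsilon}\big)\ll_\varepsilon\frac{H^*}{xL^{-Q(\rho)}\lambda^{-1/2}}\ll1 .$$
Their Conjecture 1 says that this ratio has order $\beta$.

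The parameters in [AKST] use $\min(z,x/y)$ and $\eta/\log z$ in place of $Y$ and $u$. For $z\le y^2$ and bounded $\gamma$, this changes $h$ by $O(1)$ and $\gamma$ by $O(1/\lambda)$, which affects none of these statements.

### New results

**Theorem 1.** *Let $\varepsilon>0$ and $Y\ge Y_0(\varepsilon)$. Uniformly for all $r\ge1$ with $\gamma\le\gamma_0-\varepsilon$,*
$$H_r\asymp_\varepsilon\frac{x}{L^{Q(\rho)}\sqrt\lambda}\Big(\gamma+\frac1{\sqrt{1+h}}\Big).$$

The case $r=1$ proves the conjecture.

**Theorem 2.** *Define $\gamma,\rho$ with $r=1$, and suppose $|\gamma-\gamma_0|\le0.01$. Put*
$$\Delta=\max(\gamma_0-\gamma,0)+\lambda^{-1/2},\qquad \Pi=e^{-2\lambda}\sum_{k\le\rho\lambda}\frac{(2\lambda)^k}{k!}.$$
*Then both $H_1$ and $H_1-H_2$ equal*
$$xu\,\Pi\,\big(1+O(\Delta\log(1/\Delta))\big).$$

This extends the range with an asymptotic formula from $\xi\to+\infty$ to $\xi\ge-o(\sqrt\lambda)$.

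**Corollary 3.** *Define $\gamma,\rho,\beta$ with $r=1$.*

*(a) Uniformly for $0\le\gamma\le\gamma_0$,*
$$H^*\asymp\frac{x\beta}{L^{Q(\rho)}(1+|\xi|)}.$$

*(b) If $Y\to\infty$ and $\xi$ is bounded, then $H^*\sim xu\,\Phi\big(\xi/(\sqrt2\log2)\big)$, where $\Phi$ is the standard normal distribution function.*

*(c) If $Y\to\infty$ and $\gamma\le\gamma_0+0.01$, then $H_2=o(H_1)$ if and only if $\gamma\ge\gamma_0-o(1)$.*

Part (b) goes beyond [F17] even when $z=x$. We do not obtain an asymptotic formula for $\gamma\le\gamma_0-\varepsilon$.

The restriction $z\le y^2$ loses nothing. For larger $z$, $H^*$ lies between $H^*(x,y,y^2)$ and $H^*(x,y,x)$, which have the same order by Theorem 1 and [F17, Theorem 1(i)]. For such $z$ the conjecture must therefore be read with $z$ replaced by $y^2$.

### Sources of ideas

Measuring the clustering of divisors by a covering and by a count of close pairs, and averaging over cyclic shifts, come from Ford [F08]. Averaging the singular series over the largest prime at which two divisors differ is used in [AKST]. The factorisation in Lemma 5 goes back to Erdős and to Shiu [Sh].

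For unrestricted divisors, the analogue of Corollary 3(b) is due to Hall [Ha], and that of 3(c) to Ford and Tenenbaum [FT]. Estimates uniform in $r$ are due to Ford, Gabdullin and Pratt [FGP]. Our proofs use no result of [AKST].

## 2. Notation and tools

In both theorems $\gamma\le2/5$. Hence
$$L^{-2/5}\le u\le1,\qquad L^{3/5}\le\eta\le L\le\log y\le L^{7/5},\qquad 0\le h\le\gamma\lambda. \tag{1}$$
Let $v$ be a parameter with $10\le v\le\lambda$, and put
$$Z=Y^{1/v},\qquad T=Y^{1/v^2}.$$
Implied constants are absolute unless indicated. In particular, **they do not depend on $v$**. The letters $p,q,\ell$ denote primes, and $c$ denotes positive absolute constants. The functions $\tau,\omega,\varphi,P^+,P^-$ have their usual meanings.

Call an integer *smooth* if all its prime factors are at most $T$, and *rough* if all exceed $T$. Give the smooth integers the probability measure
$$\mathbb P(s)=\frac1s\prod_{q\le T}\Big(1-\frac1q\Big)\asymp\frac1{s\log T},$$
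with expectation $\mathbb E$. Put
$$\psi(s)=\frac s{\varphi(s)},\qquad \chi(s)=\frac{\psi(s)\tau(s)}{2^{\omega(s)}}\ge\psi(s),\qquad \mu(s)=\frac{u\tau(s)}{\log T}.$$

Let $\mathcal C(s)$ be the least number of closed intervals of length $\eta$ covering $\{\log a:a\mid s\}$. Then $\mathcal C(s)\le1+\eta^{-1}\log s$ and $\mathcal C(st)\le\tau(t)\mathcal C(s)$. Define
$$F(s)=\min\Big\{1,\ \frac{\eta\,\mathcal C(s)}{\log T},\ \frac{\mu(s)\psi(s)}r\Big\}.$$
Since $\psi\le\tau$, we have $F(st)\le\tau(t)^2F(s)$.

For an integer $m$ put
$$\varpi_s(m)=1+\sum_{\ell\le L^2,\ \ell\nmid s,\ \ell\mid m}\frac{\log\ell}{\ell}\ll\lambda .$$
Then
$$\psi(|m|)\ll\psi(s)\varpi_s(m)\qquad(1\le|m|\le e^{L^2}). \tag{2}$$
Indeed, the primes above $L^2$ contribute a bounded factor to $\psi(|m|)$. Over any finite set of primes, telescoping and Mertens' theorem give $\prod(1+\frac1{\ell-1})\ll1+\sum\frac{\log\ell}\ell$.

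Finally, define
$$W(s)=\sum_{\substack{a_1,a_2\mid s\\|\log(a_1/a_2)|\le2\eta}}\varpi_s(a_1-a_2),\qquad D(s)=\frac{W(s)\log T}{\eta\,\tau(s)^2}.$$
Cauchy–Schwarz gives $W(s)\ge\tau(s)^2/\mathcal C(s)$, so
$$1/D(s)\le\eta\,\mathcal C(s)/\log T. \tag{3}$$

Besides the prime number theorem, Brun–Titchmarsh and Bombieri–Vinogradov, we use two standard sieve results.

**(S1) Upper bound sieve** ([HR]; see also [F17, §4]). Let $X\ge w\ge2$ and $j\in\{0,1,2\}$. For distinct positive integers $a_1,\dots,a_j$,
$$\#\{b\le X:P^-(b)\ge w,\ a_ib+1\text{ prime for }i\le j\}\ll\frac{\mathfrak S X}{\log w\,(\log X)^j}.$$
Here $\mathfrak S$ is $1$, $\psi(a_1)$ or $\psi(a_1)\psi(a_2)\psi(|a_1-a_2|)$ respectively. Also, for $X\ge T$ and $\ell\le L^2$, each class modulo $\ell$ contains $O(X/(\ell\log T))$ rough integers up to $X$.

**(S2) Fundamental lemma** ([IK, Chapter 6]). Suppose finitely many integers carry nonnegative weights, and the multiples of each squarefree $d$ have total weight $Xg_0(d)+e_d$. Suppose $g_0$ is multiplicative and $0\le g_0(q)\le\min(1/2,2/q)$. Since $Z=T^v$, the rough integers have total weight
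$$(1+O(e^{-v}))X\prod_{q\le T}(1-g_0(q))+O\Big(\sum_{d\le Z}|e_d|\Big).$$

## 3. Integers with a given smooth part

Let $z_1=\min(z,x/Z^3)$. If $\eta\le L/2$, then $z\le xY^{-1/2}$ and so $z_1=z$. Hence in every case
$$\log(z/z_1)\le6\eta/v. \tag{4}$$
Let $R_1(n)$ count the primes $p\in(y,z_1]$ with $p-1\mid n$. For smooth $s\le Z$ define the following sums over rough $b\le x/s$:
$$A(s)=\sum_bR_1(sb),\quad A'(s)=\sum_b\big(R(sb)-R_1(sb)\big),\quad B(s)=\sum_bR_1(sb)\big(R_1(sb)-1\big).$$

**Lemma 4.** *For smooth $s\le Z$ and $2\le w\le T$,*
$$\#\{b\le x/s:P^-(b)\ge w,\ R(sb)\ge r\}\ll\frac{x\log T}{s\log^2w}F(s).$$
*Moreover, $A'(s)\ll x\mathbb P(s)\mu(s)\psi(s)/v$.*

*Proof.* By (S1) there are $O(x/(s\log w))$ values of $b$ in all. This gives the bound with the first entry of $F$. If $\eta>L/2$, it also gives the bound with the second entry.

When $p-1\mid sb$, write $p-1=ab_1$ with $a\mid s$ and $b=b_1b_2$. Then $b_1>y^{1/2}$.

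Suppose $b_2>1$. Then $b_2\ge w$, so each $b_1$ allows $O(x/(sb_1\log w))$ values of $b_2$. The possible $b_1$ lie in $O(\eta\,\mathcal C(s))$ dyadic intervals, and $\sum1/b_1\ll1/\log w$ on each. This gives the bound with the second entry.

For fixed $a$ there are only $O(\eta)$ dyadic intervals. As $ab_1+1$ is prime, $\sum1/b_1\ll\psi(s)/(\log w\log y)$ on each. So these terms contribute
$$\ll\frac{xu\,\tau(s)\psi(s)}{s\log^2w} \tag{5}$$
to $\sum_bR(sb)$. Dividing by $r$ gives the bound with the third entry.

Now suppose $b_2=1$. If $\eta\le L/2$, there are at most $\tau(s)z\le(x/s)Y^{-3/10}$ pairs $(a,b)$, which is negligible. If $\eta>L/2$, then $1/\log x\le2u/L$. By (S1) the number of pairs is then
$$\ll\frac{x\tau(s)\psi(s)}{s\log w\log x}\ll\frac1{v^2}\cdot\frac{xu\,\tau(s)\psi(s)}{s\log^2w}. \tag{6}$$
This proves the first assertion.

For $A'(s)$ we may assume $\eta>L/2$, and we take $w=T$. By (4), restricting to $p>z_1$ saves a factor $v$ in (5). Together with (6), this proves the second assertion. ∎

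**Lemma 5.** *Suppose $f\ge0$ satisfies $f(st)\le\tau(t)^2f(s)$ for smooth $s,t$. For $2\le w\le T$,*
$$\mathbb E\big[f;\ s>Z^{1/2},\ P^+(s)\le w\big]\ll\exp\Big(-\frac{\log Z}{10\log w}\Big)\mathbb Ef. \tag{7}$$
*The number of $n\le x$ with $R(n)\ge r$ whose smooth part exceeds $Z$ is $O(xe^{-v/10}\mathbb EF)$. Also $H_r\ll x\,\mathbb EF$.*

*Proof.* Let $\delta=1/(5\log w)$ and write $s^\delta=\sum_{t\mid s}g_\delta(t)$. The function $g_\delta$ is multiplicative, and $0\le g_\delta(q^j)\le\delta e^{j/5}\log q$ for $q\le w$ and $j\ge1$. Therefore
$$\sum_{P^+(s)\le w}\frac{f(s)s^\delta}s\le\sum_{P^+(t)\le w}\frac{g_\delta(t)\tau(t)^2}t\sum_{P^+(s)\le w}\frac{f(s)}s\ll\sum_{P^+(s)\le T}\frac{f(s)}s .$$
This gives (7).

Suppose the smooth part of $n$ exceeds $Z$. List the prime factors of $n$ in increasing order, with multiplicity, and let $s$ be the longest initial product that is at most $Z$. The next prime is at most $T$, so $s>Z/T\ge Z^{1/2}$. Also $P^-(n/s)\ge P^+(s)$.

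Apply Lemma 4 with $w=P^+(s)$, and then (7) in each range $T^{2^{-i-1}}<P^+(s)\le T^{2^{-i}}$. The number of such $n$ with $R(n)\ge r$ is
$$\ll x\sum_{i\ge0}4^ie^{-2^iv/10}\,\mathbb EF\ll xe^{-v/10}\,\mathbb EF .$$
The remaining $n$ contribute $O(x\,\mathbb EF)$ to $H_r$, by Lemma 4 with $w=T$. ∎

Define two more probability measures on the smooth integers:
$$g(a)=\frac1a\prod_{q\le T,\ q\nmid a}\frac{q-2}{q-1},\qquad \mathbb P^*(s)=\sum_{a\mid s}g(a)\,\mathbb P(s/a).$$
Under $\mathbb P^*$ the events $q\mid s$ are independent, with probabilities $1-\frac{q-2}{q-1}\cdot\frac{q-1}q=\frac2q$.

Let $U=\sum_{y<p\le z_1}1/(p-1)$. By (4) and the prime number theorem,
$$U\asymp u,\qquad U=u\big(1+O(u+1/v)\big). \tag{8}$$
We have $g(a)=0$ for odd $a$, and $g(a)\asymp\psi(a)/(a\log T)$ for even $a$. Hence
$$U\mathbb P^*(s)\ll\mathbb P(s)\mu(s)\psi(s),\qquad U\mathbb P^*(s)\gg\mathbb P(s)\mu(s)\ \text{ for even }s. \tag{9}$$

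**Lemma 6.** *For smooth $s\le Z$,*
$$A(s)=xU\mathbb P^*(s)\big(1+O(e^{-v})\big)+O(x\mathcal E(s)),$$
*where $\mathcal E\ge0$ and $\sum_{s\le Z}\mathcal E(s)\ll L^{-10}$.*

*Proof.* Let $a$ be the smooth part of $p-1$. The prime $p$ contributes only if $a\mid s$. Its contribution is then the number of rough integers up to $xa/(s(p-1))$. This limit is at least $Z^2$, so by (S2) the contribution is
$$(1+O(e^{-v}))\frac{x\,\mathbb P(s/a)}{p-1}.$$

Put
$$e(m)=\sum_{\substack{y<p\le z_1\\p\equiv1\ (m)}}\frac1{p-1}-\frac U{\varphi(m)}.$$
Since $Z^2\le y^{1/5}$, Bombieri–Vinogradov and partial summation give $\sum_{m\le Z^2}|e(m)|\ll(\log y)^{-30}$. Trivially $e(m)\ll(\log y)/\varphi(m)$. Cauchy–Schwarz now gives
$$\sum_{m\le Z^2}\tau(m)|e(m)|\ll L^{-10}.$$

For even $a$, apply (S2) to the integers $(p-1)/a$ with weights $1/(p-1)$. Here $X=U/\varphi(a)$ and $g_0(d)=\varphi(a)/\varphi(ad)$. The sum of $1/(p-1)$ over those $p$ for which $p-1$ has smooth part $a$ is therefore
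$$Ug(a)(1+O(e^{-v}))+O\Big(\sum_{d\le Z}|e(ad)|\Big).$$
For odd $a$ this sum and $g(a)$ both vanish. Take $\mathcal E(s)=\sum_{a\mid s}\mathbb P(s/a)\sum_{d\le Z}|e(ad)|$. ∎

**Lemma 7.** *For smooth $s\le Z$,*
$$B(s)\ll x\,\mathbb P(s)\,\psi(s)^3\mu(s)^2\big(v^2+D(s)\big).$$

*Proof.* We count triples $(b,p_1,p_2)$ with $p_1\ne p_2$ and $p_i-1=a_ib_i$, where $a_i\mid s$ and $b_i\mid b$. By (1), those with $b\le x/(sL^{10})$ number at most
$$\frac{x\tau(s)^2}{sL^{10}}\sum_{b_1,b_2\le z}\frac1{[b_1,b_2]}\ll\frac{x\tau(s)^2\log^3z}{sL^{10}}\ll x\mathbb P(s)\mu(s)^2 .$$
So assume $b>x/(sL^{10})$. In particular $b>z_1>b_i$. Write
$$c_0=(b_1,b_2),\qquad b_1=c_0c_1,\qquad b_2=c_0c_2,\qquad b=c_0c_1c_2c_3 .$$
Each $c_i$ is rough, and $\psi(c_i)\ll1$ for $i\le2$. Let $X_i$ be the least power of $2$ with $X_i\ge c_i$, so that $X_i=1$ or $X_i>T$. Call $(X_0,\dots,X_3)$ a *box*. Put $X=X_0X_1X_2X_3\le16x/s$, and let $k$ be the number of $i$ with $X_i>1$.

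*One box.* Fix $a_1,a_2$. If $(X_1,X_2)\ne(1,1)$, we claim that the box contributes
$$\ll\frac{\psi(s)^3X}{(\log T)^k\log^2y}. \tag{10}$$

If $X_0\le y^{1/2}$, then $X_1,X_2\ge y^{1/3}$. Fix $c_0,c_3$, and apply (S1) with $j=1$ to $c_1$ and to $c_2$. Summing over $c_0,c_3$ by (S1) with $j=0$ gives (10).

If $X_0>y^{1/2}$, apply (S1) with $j=2$ to $c_0$, with the distinct coefficients $a_1c_1$ and $a_2c_2$. By (2),
$$\mathfrak S\ll\psi(s)^3\varpi_s(a_1c_1-a_2c_2).$$
Say $X_2>1$. For $\ell\nmid s$, the condition $\ell\mid a_1c_1-a_2c_2$ puts $c_2$ in one class modulo $\ell$. By the last part of (S1), the sum of $\varpi_s$ over $c_2$ is $O(X_2/\log T)$. Summing over $c_1,c_3$ gives (10).

If $X_1=X_2=1$, then $X_0>y^{1/2}$. The same sieve gives (10) with an extra factor $\varpi_s(a_1-a_2)$.

*Boxes with $k\ge3$.* Each of $X_0X_1$ and $X_0X_2$ takes $O(\eta)$ values. A box is determined by these two products, by $X$, and by any one coordinate. If $k=3$, one coordinate equals $1$. If $k=4$, then $X_1$ takes $O(L)$ values, because $c_1\le\min(z,x/b_2)\le Y^2$. The sum over $X$ is geometric. These boxes therefore contribute, over all $a_1,a_2$,
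$$\ll\psi(s)^3\tau(s)^2\frac{xu^2}s\Big(\frac1{\log^3T}+\frac L{\log^4T}\Big)\ll x\mathbb P(s)\psi(s)^3\mu(s)^2v^2 .$$

*Boxes with $k\le2$.* Since $1<b_i<b$, we must have $k=2$, and either $c_1=c_2=1$ or $c_0=c_3=1$. In each case $X_0X_1$ and $X$ determine the box.

In the first case $|\log(a_1/a_2)|\le2\eta$. The pairs $(a_1,a_2)$, weighted by $\varpi_s(a_1-a_2)$, have total at most $W(s)$.

In the second case $(p_1-1)(p_2-1)=a_1a_2b$, and so
$$\log a_1-\log(s/a_2)=\log(y^2/x)+O(\eta).$$
Let $d_i$ count the divisors of $s$ with logarithm in $[i\eta,(i+1)\eta)$. The number of pairs $(a_1,a_2)$ is bounded by $O(1)$ sums of the form $\sum_id_id_{i+j}$. Each is at most $\sum_id_i^2\le W(s)$.

These boxes therefore contribute
$$\ll\frac{\psi(s)^3x\eta\,W(s)}{s\log^2T\log^2y}\asymp x\mathbb P(s)\psi(s)^3\mu(s)^2D(s).\qquad∎$$

## 4. A random walk

Let $1/\log2\le\sigma\le2$, and put
$$J_0=\lceil h\rceil,\qquad J_1=\lceil\lambda/2\rceil,\qquad J=\lceil4\lambda/5\rceil .$$
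Let $n_0,n_1,\dots$ be independent Poisson variables of mean $\sigma$. Write $\mathbb P_\sigma$ and $\mathbb E_\sigma$ for probability and expectation. Set
$$N_j=\sum_{i<j}n_i,\qquad S_j=N_j\log2-j .$$
The walk $S_j$ has drift $\kappa=\sigma\log2-1\ge0$. Put $\beta_\sigma=\kappa+(1+J_0)^{-1/2}$, and define
$$M=-\min_{0\le j\le J_0}S_j,\qquad \Sigma=\sum_{j=0}^{J_0}e^{-S_j}\ge1,$$
$$\zeta_j=\sum_{j\le i<J_1}n_ie^{j-i},\qquad G=\min_{0\le j\le J_0}e^{S_j}(1+\zeta_j).$$

**Lemma 8.** *Uniformly in $\sigma$:*

*(a) $\mathbb P_\sigma(M\le m)\ll(m+1)\beta_\sigma$ for $m\ge0$.*

*(b) $\mathbb E_\sigma G^\alpha\ll\alpha^{-2}\beta_\sigma$ for $0<\alpha\le1$.*

*(c) $\mathbb E_\sigma\Sigma^{-1}\gg\beta_\sigma$.*

*(d) $\mathbb E_\sigma\Sigma^{1/2}\ll1$ if $\sigma\ge1.9$.*

*Proof.* Write $S_n^+=\max(S_n,0)$. Its mean is at least $\kappa n$. It is also at least $\frac12\mathbb E_\sigma|S_n-\kappa n|$, which is $\gg\sqrt n$ by comparison of second and fourth moments. Thus
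$$\mathbb E_\sigma S_n^+\gg\kappa n+\sqrt n. \tag{11}$$

(a) Let $\nu$ be the first $j$ with $S_j<-m$, and let $\pi_n=\mathbb P_\sigma(\nu>n)$. The steps are at least $-1$, so $S_{\min(n,\nu)}+m+1\ge0$.

Both $S_n^+$ and $\mathbf 1_{\nu>n}$ are increasing functions of the independent variables $n_i$, so they are positively correlated (Harris's inequality). With optional stopping this gives
$$\pi_n\,\mathbb E_\sigma S_n^+\le\mathbb E_\sigma[S_n^+;\nu>n]\le\mathbb E_\sigma\big[S_{\min(n,\nu)}+m+1\big]=m+1+\kappa\sum_{j<n}\pi_j .$$
Let $a_n=\max_{1\le j\le n}\pi_j\sqrt j$. By (11), for an absolute constant $C$,
$$a_n\le C\big(m+2+2\kappa a_n\sqrt n\big).$$
Hence $\pi_n\ll(m+1)/\sqrt{n+1}$ whenever $4C\kappa\sqrt n\le1$. Take the largest such $n\le J_0$, and use $\mathbb P_\sigma(M\le m)=\pi_{J_0}\le\pi_n$.

(b) For an integer $l\ge0$ let $\nu_l$ be the first $j$ with $S_j\le-l$. If $l\le M<l+1$, then $\nu_l\le J_0$ and $G^\alpha\le e^{-\alpha l}(1+\zeta_{\nu_l})$.

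For $i\ge j$, increasing $n_i$ by one does not affect the event $\nu_l=j$, and it lowers $M$ by at most $\log2$. The Poisson identity $\mathbb E_\sigma[n_if(n_i)]=\sigma\,\mathbb E_\sigma f(n_i+1)$ therefore gives
$$\mathbb E_\sigma[n_i;\ \nu_l=j,\ M<l+1]\le2\,\mathbb P_\sigma(\nu_l=j,\ M\le l+2).$$
Multiply by $e^{j-i}$ and sum over $i$ and $j$. It follows that
$$\mathbb E_\sigma G^\alpha\ll\sum_{l\ge0}e^{-\alpha l}\,\mathbb P_\sigma(M\le l+2).$$
Now apply (a).

(c) Let $n=J_0+1$. Put $X_i=n_i\log2-1$ for $0\le i<n$, and extend this sequence periodically. On the event $S_n>0$, the sums
$$\Theta_i=\sum_{j\ge0}e^{-(X_i+\dots+X_{i+j-1})}$$
converge, are periodic in $i$, and satisfy $\Theta_i=1+e^{-X_i}\Theta_{i+1}$. Thus
$$X_i+\log\Theta_i-\log\Theta_{i+1}=\log\big(1+e^{X_i}/\Theta_{i+1}\big)\le e^{X_i}/\Theta_{i+1}.$$
Summing over a period gives $S_n\le\sum_{i<n}e^{X_i}/\Theta_{i+1}$.

The sum of the first $n$ terms of $\Theta_{i+1}$ has the law of $\Sigma$ and is independent of $X_i$. Also $\mathbb E_\sigma e^{X_i}=e^{\sigma-1}\le e$. Hence $\mathbb E_\sigma S_n^+\le en\,\mathbb E_\sigma\Sigma^{-1}$, and (11) gives the claim.

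(d) We have $\Sigma^{1/2}\le\sum_je^{-S_j/2}$, and
$$\mathbb E_\sigma e^{-S_j/2}=\exp\big(j/2-j\sigma(1-2^{-1/2})\big)\le e^{-j/20}.\qquad∎$$

## 5. Coupling the walk with a smooth integer

Under $\mathbb P_\sigma$, let $s$ be a random smooth integer with law proportional to $\sigma^{\omega(s)}/s$. By Mertens' theorem,
$$\mathbb P(s)\asymp(\log T)^{\sigma-1}\sigma^{-\omega(s)}\,\mathbb P_\sigma(s). \tag{12}$$
The exponents of the primes in $s$ are independent. The exponent of $q$ is within total variation distance $O(q^{-2})$ of a Poisson variable of mean $\sigma/q$. An Euler product with factors $1+O(q^{-2})$ shows that $\mathbb E_\sigma\chi(s)^2\ll1$.

Starting at $0$, lay down consecutive intervals of lengths $1/q$, taking the primes $q\le T$ in decreasing order. Let $q(t)$ be the prime whose interval contains $t$. By Mertens' theorem,
$$\log q(t)\asymp e^{-t}\log T\qquad(0\le t\le J).$$
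Put $T_0=q(J)>\exp(L^{1/10})$, and let $s_0$ be the part of $s$ composed of primes below $T_0$.

Take a Poisson process of intensity $\sigma$ on $[0,\infty)$, independent of $s_0$, and let $n_j$ count its points in $[j,j+1)$. We can couple it with $s/s_0$ so that the following event $\mathcal G$ has probability $1-O(L^{-c})$. The products run over points $t$ of the process.

1. The integer $s/s_0$ is squarefree and equals $\prod_{t<J}q(t)$.
2. $L^{1/2}\le2^{N_J}\le L^2$.
3. $\log\big(s_0\prod_{J_1\le t<J}q(t)\big)\le\eta$.

Indeed, coupling prime by prime, condition 1 fails with probability $O(1/T_0)$. Condition 2 follows from Chernoff's bound, since $N_J\log2$ has mean between $0.8\lambda$ and $1.2\lambda$. The logarithm in condition 3 has mean $O(L^{1/2})$, while $\eta\ge L^{3/5}$.

On $\mathcal G$ we have $\omega(s)=\omega(s_0)+N_J$ and $\chi(s)\le2\chi(s_0)$. By Cauchy–Schwarz,
$$\mathbb E_\sigma[\chi(s);\mathcal G^c]\ll L^{-c}. \tag{13}$$

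We will use the following *smoothing observation*. The variable $N_J-N_{J_1}$ is Poisson with mean $\asymp\lambda$, so it takes each value with probability $O(\lambda^{-1/2})$. It is independent of $(s_0,N_{J_1},G,\Sigma)$.

**Lemma 9.** *On $\mathcal G$,*
$$\frac{\eta\,\mathcal C(s)}{\log T}\ll v^2G,\qquad 1+D(s)\ll D',$$
*where $D'\ge1$ is a random variable with $\mathbb E_\sigma[D'\mid s_0,n_0,n_1,\dots]\ll\Sigma$.*

*Proof.* Let $j\le J_0$. Remove from $s$ the $N_j$ primes coming from points below $j$. The logarithm of the remaining integer is at most $\eta+O(e^{-j}\zeta_j\log T)$. Since $\eta/\log T=v^2e^{-h}\ll v^2e^{-j}$,
$$\frac{\eta\,\mathcal C(s)}{\log T}\ll2^{N_j}\Big(\frac\eta{\log T}+e^{-j}\zeta_j\Big)\ll v^2e^{S_j}(1+\zeta_j).$$
This proves the first claim.

Now condition on $s_0$ and the $n_j$, but not on $\mathcal G$. Label the points in $[0,J)$ one unit interval at a time, from the left, in random order within each interval. The corresponding primes $q_1,\dots,q_{N_J}$ are independent, and each takes any value $q$ with probability at most $1/q$.

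Consider all pairs
$$a=a_0\prod_{i\in I}q_i,\qquad a'=a_0'\prod_{i\in I'}q_i,$$
where $a_0,a_0'\mid s_0$ and $I,I'\subseteq\{1,\dots,N_J\}$. Define
$$D'=1+\frac{\log T}\eta\operatorname*{Avg}_{a_0,a_0',I,I'}\ \mathbf 1_{I\ne I'}\,\mathbf 1_{|\log(a/a')|\le2\eta}\,\varpi_{s_0}(a-a').$$
On $\mathcal G$, the pairs with $I=I'$ contribute $O(\lambda2^{-N_J}L/\eta)=O(1)$ to $D(s)$. As $\varpi_s\le\varpi_{s_0}$, we get $1+D(s)\ll D'$ there.

Fix a term with $I\ne I'$. Let $i$ be the least element of $I\triangle I'$, and suppose its point lies in $[j,j+1)$. Condition also on all the primes except $q_i$.

The inequality $|\log(a/a')|\le2\eta$ confines $q_i$ to $O(\min(\eta,e^{-j}\log T))$ dyadic intervals, each of probability $O(e^j/\log T)$. For $\ell\le L^2$ with $\ell\nmid s_0$, the condition $\ell\mid a-a'$ puts $q_i$ in one class modulo $\ell$. By Brun–Titchmarsh, this saves a factor $\gg\ell$ in the last bound. Since $\sum_\ell(\log\ell)/\ell^2$ converges, the term has expectation
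$$\ll\min\Big(1,\frac{\eta e^j}{\log T}\Big)\le\frac\eta{\log T}\,e^{\min(j,J_0)}.$$

A proportion $2^{-i}$ of the pairs $(I,I')$ first differ at $i$. The points in $[j,J)$ have labels $i>N_j$, so they account for a proportion at most $2^{-N_j}$. The conditional mean of $D'$ is therefore
$$\ll1+\sum_{j\le J_0}2^{-N_j}e^j\ll\Sigma.\qquad∎$$

## 6. Proof of Theorem 1

Take $\sigma=\rho$, so that $\kappa=\gamma$ and $\beta_\sigma\asymp\beta\ge\lambda^{-1/2}$. Define $K_T$ and $\Lambda$ by
$$2^{K_T}=\frac{r\log T}u,\qquad \Lambda=(\log T)^{\rho-1}\rho^{-K_T}.$$
Then $K_T=\rho\lambda+O(\log v)$, so $\Lambda\asymp_vL^{-Q(\rho)}$. Also $\mu\psi/r=2^{\omega-K_T}\chi$. We will take $v$ to be a large constant depending only on $\varepsilon$.

### Upper bound

By (12), $\mathbb EF\asymp\Lambda\,\mathbb E_\rho[\rho^{K_T-\omega}F]$. Since $1<\rho<2$, the integrand is at most $\chi$. So $\mathcal G^c$ contributes $O(L^{-c})$ to this expectation, by (13).

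By Lemma 9 and the smoothing observation, $\mathcal G$ contributes
$$\ll\frac{v^2}{\sqrt\lambda}\,\mathbb E_\rho\sum_{k\in\mathbb Z}\rho^{K_T-k}\min\big(G,\,2^{k-K_T}\chi(s_0)\big).$$
Put $\alpha=1-\log\rho/\log2\gg\varepsilon$. Split the sum where the two entries of the minimum cross. The two geometric series total $O_\varepsilon(G^\alpha\chi(s_0)^{1-\alpha})$. Since $G$ and $s_0$ are independent, Lemma 8(b) gives
$$\mathbb EF\ll_\varepsilon v^2\Lambda\beta\lambda^{-1/2}. \tag{14}$$
The upper bound now follows from Lemma 5.

### Lower bound

Let $k=\lceil K_T\rceil+C_0$, where the integer $C_0$ is a large absolute constant. Put
$$f(s)=\frac{\mathbf 1_{2\mid s}\,\mathbf 1_{\omega(s)=k}}{\psi(s)^3(1+D(s))}.$$
On the support of $f$ we have $\mu(s)\ge2^{C_0}r$. With (3), this shows that $f\le F$.

*Step 1: reduction to $\mathbb Ef$.* Consider $s\le Z$ in the support of $f$. For large $v$, Lemma 6 and (9) show that those with $A(s)<\frac12xU\mathbb P^*(s)$ have total $\mathbb P$-measure $O(L^{-10})$.

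For each of the others, $A(s)\gg x\mathbb P(s)\mu(s)$. There are $O(x\mathbb P(s))$ rough $b\le x/s$. So, for large $C_0$, those $b$ with $R_1(sb)<r$ contribute at most half of $A(s)$. By Cauchy–Schwarz and Lemma 7,
$$\#\{\text{rough }b\le x/s:R_1(sb)\ge r\}\ge\frac{A(s)^2}{4(A(s)+B(s))}\gg\frac{x\mathbb P(s)f(s)}{v^2}.$$
Sum over $s$. By (7) with $w=T$, we have $\mathbb E[f;s>Z]\le\mathbb E[F;s>Z]\ll e^{-v/10}\mathbb EF$. Thus
$$H_r\gg\frac x{v^2}\Big(\mathbb Ef-O\big(e^{-v/10}\mathbb EF+L^{-10}\big)\Big). \tag{15}$$

*Step 2: the size of $\mathbb Ef$.* By (12), $\mathbb Ef\asymp\Lambda\,\mathbb E_\rho f$. Lemma 9 and the conditional Jensen inequality for $1/D'$ give
$$\mathbb E_\rho f\gg\mathbb E_\rho\Big[\frac{\mathbf 1_{2\mid s_0}\,\mathbf 1_{\omega(s_0)+N_J=k}}{\chi(s_0)^3\,\Sigma}\Big]-O(L^{-c}). \tag{16}$$
We restrict three independent objects in turn: $s_0$, the vector $(n_j)_{j<J_0}$, and $N_J-N_{J_0}$. Let $C_1$ be a large absolute constant.

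First, $s_0$ is even with probability $\rho/(1+\rho)>1/2$, and $\omega(s_0)$ has variance $O(\lambda)$. So with probability at least $1/4$,
$$2\mid s_0,\qquad \chi(s_0)\le C_1,\qquad |\omega(s_0)-\mathbb E_\rho\omega(s_0)|\le C_1\sqrt\lambda .$$

Second, (1) gives $J_0/\lambda\le\gamma+1/\lambda\le\beta$. By Lemma 8(c) and Chebyshev's inequality,
$$\mathbb E_\rho\big[\Sigma^{-1};\ |N_{J_0}-\rho J_0|\le C_1\sqrt\lambda\big]\ge c\beta-\frac{2J_0}{C_1^2\lambda}\gg\beta .$$

Third,
$$\mathbb E_\rho\omega(s_0)+\rho J=\rho\log\log T+O(1)=k+O(\log\lambda).$$
Under the first two restrictions, the value of $N_J-N_{J_0}$ required in (16) is therefore within $O(\sqrt\lambda)$ of its mean. This variable is Poisson with mean $\asymp\lambda$. By Stirling's formula it takes that value with probability $\gg\lambda^{-1/2}$.

Hence $\mathbb Ef\gg\Lambda\beta\lambda^{-1/2}$, with a constant independent of $v$. By (14), we can fix $v=v(\varepsilon)$ so large that the error in (15) is at most $\frac12\mathbb Ef$ for all large $Y$. This proves Theorem 1. ∎

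## 7. Proof of Theorem 2

Now $r=1$. Take
$$v=1/\Delta,\qquad K=\rho\lambda,\qquad \sigma=\min(\rho,2),\qquad \theta=\sigma/2,\qquad \Xi=L^{\sigma-2}\theta^{-K}.$$
Then $10\le v\le\sqrt\lambda$, $\sigma\ge1.9$ and $2^K=L/u$. Also $\Delta\asymp1-\theta+\lambda^{-1/2}$, so $v^{1-\theta}\asymp1$.

Put $w(k)=\theta^{K-k}\mathbf 1_{k\le K}$. Let $N$ be any Poisson variable of mean $\asymp\lambda$. For every integer $j$, the mean of $w(N+j)$ is
$$\ll\min\Big(1,\frac1{(1-\theta)\sqrt\lambda}\Big)\ll\frac v{\sqrt\lambda}. \tag{17}$$

When $N$ has mean $\sigma\lambda$, the mean of $w(N)$ is exactly $\Pi/\Xi$. If $\theta<1$, then $\sigma\lambda=K$, and each integer $k\in[K-v,K]$ contributes $\gg\lambda^{-1/2}$ to it. If $\theta=1$, then $\Xi=1$, $\Pi\asymp1$ and $v=\sqrt\lambda$. In both cases
$$\Pi\asymp\frac{v\,\Xi}{\sqrt\lambda},\qquad u\,\Xi=L^{\sigma-1}\sigma^{-K}\ge L^{-2/5}. \tag{18}$$

### Four estimates

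Call $s$ *wild* if $\chi(s)>v$ or $D(s)>v^2$. We claim that
$$\mathbb E[\mu\psi;\ \omega\le K]\ll u\Pi, \tag{19}$$
$$\mathbb E[\mu\psi;\ \omega\le K,\ s\text{ wild}]\ll u\Pi/v, \tag{20}$$
$$\mathbb P(\omega>K)\ll u\Pi/v, \tag{21}$$
$$\mathbb P^*(\omega\le k)=\Pi\Big(1+O\Big(\frac{\log v}v\Big)\Big)\quad\text{for integers }k=K+O(\log v). \tag{22}$$

By (12) and $v^{1-\theta}\asymp1$,
$$\mathbb P(s)\mu(s)\psi(s)\mathbf 1_{\omega(s)\le K}\asymp u\,\Xi\,w(\omega(s))\chi(s)\,\mathbb P_\sigma(s).$$
By (13) and (18), the event $\mathcal G^c$ is negligible in (19) and (20). On $\mathcal G$, use $\chi(s)\le2\chi(s_0)$ and apply (17) to $N_J-N_{J_1}$. This proves (19).

For (20), note that on $\mathcal G$,
$$\chi(s)\mathbf 1_{s\text{ wild}}\le\frac{\chi(s)\big(\chi(s)+D(s)^{1/2}\big)}v\ll\frac{\chi(s_0)^2(D')^{1/2}}v .$$
By Lemma 9 and the conditional Jensen inequality, we may replace $(D')^{1/2}$ by $\Sigma^{1/2}$. Then (17) and Lemma 8(d) give (20).

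The smoothing observation gives $\mathbb P_\sigma(\omega=k)\ll\lambda^{-1/2}$ for every $k$. By (12), $\mathbb P(\omega>K)\ll L^{\sigma-1}\sigma^{-K}\lambda^{-1/2}$. By (18), this is (21).

For (22), let $t=\sum_{q\le T}2/q=2\lambda+O(\log v)$. Under $\mathbb P^*$, the generating function of $\omega$ is
$$\prod_{q\le T}\Big(1+\frac{2(\zeta-1)}q\Big)=e^{t(\zeta-1)}\mathcal H(\zeta),$$
where $\mathcal H$ is entire and $\mathcal H(\zeta)=1+O(|\zeta-1|)$ for $|\zeta|\le1$. The difference
$$\mathbb P^*(\omega\le k)-e^{-t}\sum_{j\le k}\frac{t^j}{j!}$$
is the coefficient of $\zeta^k$ in the entire function $e^{t(\zeta-1)}(\mathcal H(\zeta)-1)/(1-\zeta)$. Cauchy's formula on $|\zeta|=\theta$ shows that it is
$$\ll\theta^{-k}e^{t(\theta-1)}\lambda^{-1/2}\ll\Xi\lambda^{-1/2}\ll\Pi/v .$$

The same integral shows that $e^{-t'}(t')^{k'}/k'!\ll\Pi/v$ whenever $t'=2\lambda+O(\log v)$ and $k'=K+O(\log v)$. The derivative of a Poisson distribution function with respect to its mean is minus such a point mass. So moving $t$ to $2\lambda$ and $k$ to $\lfloor K\rfloor$ costs $O(\Pi(\log v)/v)$. This proves (22).

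### Upper bound for $H_1$

By (19) and (21), $\mathbb EF\ll u\Pi$. Write $s$ for the smooth part of $n$. Each of the following classes contributes $O(xu\Pi/v)$ to $H_1$:

* the $n$ with $s>Z$, by Lemma 5;
* the $n$ with $s\le Z$ and $\omega(s)>K$, by (S1) and (21);
* the $n$ with $s\le Z$, $\omega(s)\le K$ and $R(n)>R_1(n)$, by Lemma 4 and (19).

The rest number at most $\sum_{s\le Z,\ \omega(s)\le K}A(s)$. Since $u\le1/v$, Lemma 6, (8) and (22) give
$$H_1\le xu\Pi\big(1+O((\log v)/v)\big).$$

### Lower bound for $H_1-H_2$

Let $\mathcal S$ be the set of smooth $s\le Z$ that are not wild and satisfy $2^{\omega(s)}\le2^K/v^7$. Pointwise,
$$\mathbf 1_{R=1}\ge R_1-R_1(R_1-1)-(R-R_1).$$
Hence
$$H_1-H_2\ge\sum_{s\in\mathcal S}\big(A(s)-B(s)-A'(s)\big).$$

For $s\in\mathcal S$ we have $\mu\psi=v^22^{\omega-K}\chi\le v^{-4}$, $\psi\le v$ and $D\le v^2$. Lemmas 4 and 7 then give
$$B(s)+A'(s)\ll x\mathbb P(s)\mu(s)\psi(s)/v .$$
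By (19), these terms total $O(xu\Pi/v)$.

It remains to sum $U\mathbb P^*(s)$ over $\mathcal S$. By (9) and (20), excluding wild $s$ costs $O(u\Pi/v)$. The function $\mu\psi\mathbf 1_{\omega\le K}$ satisfies the hypothesis of Lemma 5. So by (9), (7) and (19), excluding $s>Z$ costs $O(e^{-v/10}u\Pi)$. Lemma 6, (8) and (22) now give
$$H_1-H_2\ge xu\Pi\big(1-O((\log v)/v)\big).$$
Since $H_1-H_2\le H_1$, Theorem 2 follows. ∎

### Proof of Corollary 3

(a) Fix $\varepsilon>0$ so small that, for large $Y$, the relative error in Theorem 2 is at most $1/2$ when $\gamma_0-\varepsilon\le\gamma\le\gamma_0$. In that range $\beta\asymp1$, and (18) gives $u\Pi\asymp L^{-Q(\rho)}/(1+|\xi|)$. For smaller $\gamma$, use Theorem 1.

(b) We have $(\rho\lambda-2\lambda)/\sqrt{2\lambda}=\xi/(\sqrt2\log2)$. Apply the central limit theorem to $\Pi$ in Theorem 2.

(c) Theorem 2 gives sufficiency. Changing $r$ from $1$ to $2$ changes $\gamma$ by $O(1/\lambda)$. So Theorem 1 gives $H_2\asymp_\varepsilon H_1$ whenever $\gamma\le\gamma_0-\varepsilon$, which proves necessity. ∎
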